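\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}

\def\no{\nonumber}
\def\LQCD{\Lambda_\text{QCD}}
\def\Br{\text{Br}}
\def\gev{\text{GeV}}
\def\mev{\text{MeV}}
\def\A{{\cal A}}
\def\eps{\epsilon}

\begin{document}

\title{\boldmath $B^-\to\pi^-\pi^0/\rho^-\rho^0$ beyond leading power in
QCD factorization\unboldmath}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}\noindent
The NNLO predictions for the tree decays $B^-\to\pi^-\pi^0/\rho^-\rho^0$
are limited by the $B$ meson parameter $\lambda_B$ and by
$1/m_b$-corrections that have to be modelled. We show that in the
isospin-2 amplitudes one of the two mesons still factorizes at
next-to-leading power, and that it enters only through its leading-twist
distribution amplitude. The derivation holds to all orders in $\alpha_s$
under the usual assumptions of soft-collinear effective theory. It
implies a sum rule between the two tree decays and $B\to\pi\rho$, in
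which the form factors, $\lambda_B$ and all first-order power
corrections are multiplied by the small difference of the $\pi$ and
$\rho$ distribution amplitudes. For the associated ratio of amplitudes
we obtain $S=1.00\pm0.02$. This amounts to an estimated $4\%$ in the
rate, compared with about $15\%$ for the NNLO semileptonic ratios.
Present data give $S\leq0.93\pm0.04$.
\end{abstract}

\maketitle

\section{Introduction}

Charmless two-body $B$ decays are a major source of information on
flavour and CP violation. Their interpretation relies on the heavy quark
expansion, whose accuracy at the physical $b$ quark mass has to be
established from decays with a simple weak structure.

The expansion is formulated in QCD factorization
(QCDF)~\cite{QCDF,BBNS00,BN} or, equivalently, in soft-collinear
effective theory (SCET)~\cite{SCET,SCETnl}. Its leading term reads
\begin{align}
\langle M_1M_2|Q_i|\bar B\rangle\simeq{}&
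F^{BM_1}(0)\;T_i^I\otimes f_{M_2}\phi_{M_2}
\label{eq:fact}\\
&+T_i^{II}\otimes f_B\phi_B\otimes f_{M_1}\phi_{M_1}
\otimes f_{M_2}\phi_{M_2},\no
\end{align}
with perturbative kernels $T_i^{I,II}$, a form factor $F$, decay
constants $f$ and light-cone distribution amplitudes $\phi$.

The simplest decays are $B^-\to\pi^-\pi^0/\rho_L^-\rho_L^0$, where $L$
denotes longitudinal polarization. Bell and Pilipp~\cite{BP} evaluated
them at next-to-next-to-leading order (NNLO). Dividing the rates by the
semileptonic spectra at $q^2=0$~\cite{Bjorken}, they found
\begin{align}
{\cal R}_\pi=0.70^{+0.12}_{-0.08}~\gev^2,\quad
{\cal R}_\rho=1.91^{+0.32}_{-0.23}~\gev^2.
\label{eq:BP}
\end{align}
An independent calculation by Beneke, Huber and Li gave similar
results~\cite{BHL}, and NNLO at leading power is still the standard for
the tree amplitudes~\cite{review}. The uncertainties in (\ref{eq:BP})
come mainly from the inverse moment $\lambda_B$ of $\phi_B$ and from
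power corrections. Lattice QCD is now addressing the
former~\cite{lambdaB}. The latter, which contribute $7\%$, involve
endpoint-divergent integrals. They are either modelled or absorbed into
flavour-symmetry fits~\cite{fits}.

In this letter we determine how the \emph{complete} first-order power
correction to these decays depends on the final state. Chirality turns
out to force one of the mesons to be created by the same operator as at
leading power. The unknown remainder can then be eliminated between the
$\pi\pi$, $\rho\rho$ and $\pi\rho$ channels, which gives a considerably
sharper test of factorization than (\ref{eq:BP}).

Our argument builds on earlier work. The use of dimensional analysis and
boost invariance to classify SCET operators is due to Beneke and
Feldmann~\cite{BF}, see also~\cite{BHN}. Individual power corrections
have been studied for the exchange of one soft gluon~\cite{BBNS00}, for
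twist-3 distribution amplitudes~\cite{QCDF,BN} and within
SCET~\cite{FH,ALRS}, where chirality was used to constrain the
annihilation operators~\cite{ALRS}. Testing factorization by changing
the emitted meson is also an established idea~\cite{BBNS00,DH}. To our
knowledge, the all-order formula (\ref{eq:main}) and the sum rule
(\ref{eq:sumrule}) are new.

\section{Power counting}

We expand in $\eps=\LQCD/m_b$, assume isospin symmetry and neglect the
light quark masses in short-distance coefficients. The two mesons are
isovectors of helicity zero, which move along opposite light-like
directions $n_1$ and $n_2$.

We work to all orders in $\alpha_s$ under two assumptions, which are
those of the leading-power analyses~\cite{SCETnl,BF,BHN}. First, the
amplitude is reproduced by hard, hard-collinear, collinear and soft
modes, with Glauber exchange contained in the Wilson lines and their
$i0$ prescriptions. Below the hard scale the two directions then
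communicate only through soft fields. Below the hard-collinear scale
soft and collinear fields decouple, except in endpoint configurations.
Second, endpoint divergences are at most logarithmic, so that the soft
overlap contribution to $F^{BM}(0)$ has its usual scaling $\eps^{3/2}$.
We count all momentum fractions as ${\cal O}(1)$ for now and return to
the endpoints in Section~\ref{sec:tree}.

At the hard scale the weak Hamiltonian is matched as
\begin{align}
{\cal H}\to\sum\,C\otimes O_0\,O_1\,O_2.
\label{eq:hard}
\end{align}
The factor $O_0$ contains the heavy quark field together with soft
fields and derivatives of total dimension $N_0/2$. Each light quark
contributes 3 to $N_0$, and everything else an even number. The factor
$O_j$ ($j=1,2$) is a product of $t_j\geq1$ hard-collinear building
blocks in the direction $n_j$. These are quark fields $\chi,\bar\chi$,
transverse gluon fields and transverse derivatives~\cite{BGSW}.

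In a second step each $O_j$ is matched separately, in a soft background,
onto collinear and soft light-ray operators,
\begin{align}
O_j\to\sum\,J\otimes O_c\,O_s.
\label{eq:jet}
\end{align}
We consider one sector and drop the index $j$, writing $\bar n$ for the
opposite direction. The coefficient $J$ depends on large momentum
components $Q=\bar n\cdot p\sim m_b$ and on soft components
$\omega=n\cdot l\sim\LQCD$. All other components are expanded and appear
as derivatives in $O_{c,s}$. Up to logarithms we thus have
$J\sim Q^k\omega^m$.

The Lagrangian of one sector does not contain the heavy quark velocity.
Hence (\ref{eq:jet}) preserves both the mass dimension $d$ and the
weight $s$ under boosts along the decay axis, which are listed in
Table~\ref{tab:fields}:
\begin{align}
d&=k+m+d_c+d_s,\no\\
s&=k-m+s_c+s_s.
\end{align}
We have $t=d-s$, and we define $\tau=d_c-s_c$ and $\sigma=d_s+s_s$.
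Subtracting the two equations gives $2m=t-\tau-d_s+s_s$. Since
$O_c\sim\eps^\tau$ and $O_s\sim\eps^{d_s}$, a term in (\ref{eq:jet})
scales as
\begin{align}
\eps^{\,m+\tau+d_s}=\eps^{N/2},\qquad N=t+\tau+\sigma.
\label{eq:N}
\end{align}

\begin{table}[t]
\begin{tabular}{|c|cc|cc|c|}\hline
&$\;d\;$&$s$&$\;d-s\;$&$\;d+s\;$&$\;K\;$\\ \hline
$\psi_+$&$3/2$&$+1/2$&1&2&$\pm1$\\
$\psi_-$&$3/2$&$-1/2$&2&1&0\\
$V_\perp$&1&0&1&1&$\pm1$\\
$\bar n\cdot V$&1&$+1$&0&2&0\\
$n\cdot V$&1&$-1$&2&0&0\\ \hline
\end{tabular}
\caption{\label{tab:fields}
Quantum numbers in one sector. $\psi_+$ is the projection of a quark
field that is large for a collinear quark, and $\psi_-$ is the other
one. $V$ is a gluon field or a derivative.}
\end{table}

The three integers in (\ref{eq:N}) are restricted as follows.

(a) The soft gluon component $n\cdot A$ occurs only in Wilson lines, and
every other soft field contributes at least 1 to $\sigma$. For
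$\sigma=0$ there is therefore no $\omega$ and no hard-collinear scale.
The matching is then trivial, $O_c=O_j$, and $t=\tau$.

(b) The matching conserves the angular momentum $J_z$ about the
direction of flight and the chirality $Q_5$, which we normalize to
$\pm1/2$ per quark field. It thus conserves $K=J_z+Q_5$. From
Table~\ref{tab:fields} we read off that, modulo 2, $t\equiv K$,
$\tau\equiv K_c$ and $\sigma\equiv K_s+\nu$, where $\nu$ is the number
of quark fields in $O_s$. It follows that
\begin{align}
N\equiv\nu \pmod 2.
\label{eq:parity}
\end{align}

(c) To create an isovector meson of helicity zero, $O_c$ must contain a
quark and an antiquark and have $J_z=0$. Hence $\tau\geq2$ and
$\tau\equiv Q_5$ modulo 2. For $\tau=2$ this leaves the two isovector
operators
\begin{align}
O_L=\bar\chi_L\,\bar n\!\!\!/\,\chi_L,\qquad
O_R=\bar\chi_R\,\bar n\!\!\!/\,\chi_R,
\end{align}
which transform as $(1,0)$ and $(0,1)$ under $SU(2)_L\times SU(2)_R$.
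For $\tau=3$ the two quark fields have opposite chirality, and the
operator transforms as $(\frac12,\frac12)$.

Since $O_c$ is bosonic, $\nu$ is odd if and only if $O_j$ is fermionic.
For a fermionic sector we have $N\geq1+2+1$, and (\ref{eq:parity}) gives
$N=5,7,\ldots$ For a bosonic sector we find $N=4,6,\ldots$ Here $N=4$
requires $(t,\tau,\sigma)=(2,2,0)$, because a single gluon ($t=1$) needs
two soft quarks to turn into an isovector.

\section{Tree amplitudes}
\label{sec:tree}

We consider the combinations
\begin{align}
\A_2(M,M')={}&\A(B^-\to M^-M'^0)\no\\
&+\A(B^-\to M^0M'^-)
\end{align}
with $M,M'\in\{\pi,\rho_L\}$, where $M$ moves along $n_1$. The final
state has isospin 2, so only the $\Delta I=3/2$ Hamiltonian contributes.
Its current-current part transforms as $(\frac32,0)$. The electroweak
penguin operators $Q_{9,10}$ merely rescale it~\cite{EWP} and are
thereby included. We neglect $Q_{7,8}$, which have much smaller
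coefficients.

The phases of the states are chosen such that, for $z^2=0$ and for both
mesons,
\begin{align}
&\langle M^-(p)|\bar d(z)\,z\!\!\!/\,(1-\gamma_5)\,u(0)|0\rangle\no\\
&\qquad=if_M\,p\cdot z\int_0^1\!du\;e^{iup\cdot z}\phi_M(u),
\label{eq:DA}
\end{align}
where $z$ points along $\bar n$ and a Wilson line is understood. Our
central result is that
\begin{align}
\A_2(M,M')={}&f_{M'}\!\int_0^1\!du\;\phi_{M'}(u)\,G_M(u)\no\\
&+f_{M}\!\int_0^1\!du\;\phi_{M}(u)\,G_{M'}(u)
\label{eq:main}
\end{align}
holds up to corrections of relative order $\eps^2$. The complex function
$G_M$ is a $B\to M$ matrix element which does not depend on the other
meson. At leading power it is given by (\ref{eq:fact}),
\begin{align}
\int_0^1\!du\;\phi_{M'}G_M=\frac{iG_F}{2}V_{ub}V_{ud}^*\,m_B^2
F^{BM}(0)\,\alpha_+(MM').
\label{eq:LP}
\end{align}
Here $\alpha_+=\alpha_1+\alpha_2$ is the sum of the colour-allowed and
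colour-suppressed tree amplitudes, $F^{B\pi}=F_+^{B\pi}$ and
$F^{B\rho}=A_0^{B\rho}$~\cite{BN}.

To derive (\ref{eq:main}) we note that each operator in (\ref{eq:hard})
contains an odd number of light quark fields. The sum
$N_\text{tot}=N_0+N_1+N_2$ is therefore odd, and the expansion proceeds
in integer powers of $\eps$. Its minimum is $N_\text{tot}=9$. The heavy
quark field and the $B$ meson state compensate each other, while each
light meson state scales as $\eps^{-1}$. The leading amplitude is thus
of order $\eps^{5/2}\sim f_\pi F^{B\pi}$, as it should be.

First-order corrections have $N_\text{tot}=11$. Two fermionic sectors
require a light quark in $O_0$ and give at least $5+5+3=13$. Two or more
light quarks in $O_0$ give at least 15. The remaining possibilities are
listed in Table~\ref{tab:classes}. We now show that in each of them the
meson in sector 2 is created by $O_L$. Chiral symmetry will be applied
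only to the short-distance matching, so its spontaneous breaking plays
no role.

\begin{table}[t]
\begin{tabular}{|c|c|c|l|}\hline
Class&$(N_1,N_2,N_0)$&$N_\text{tot}$&Example\\ \hline
I&$(5,4,0)$&9&leading power\\
II&$(7,4,0)$, $(5,4,2)$&11&twist-3 spectator term\\
III&$(4,4,3)$&11&six-quark operators\\
IV&$(5,6,0)$&11&soft gluon exchange\\ \hline
\end{tabular}
\caption{\label{tab:classes}
All contributions through next-to-leading power, up to the exchange of
the sectors 1 and 2.}
\end{table}

In Classes I--III the matching of sector 2 is trivial, so $O_2$ itself
is $O_L$ or $O_R$. If it were $O_R$, the product $O_0O_1$ would have to
transform as $(\frac32,1)$, which takes at least five light quark
fields. In Classes I and II, however, $O_0$ contains none and $O_1$
contains at most $t_1\leq N_1-3\leq4$. In Class III the product contains
three. Hence $O_2=O_L$.

In Class IV we have $t_1\leq2$, so the fermionic operator $O_1$ contains
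exactly one quark field, while $O_0$ contains none. Moreover $t_2\leq3$,
since $(4,2,0)$ violates (a). The bosonic operator $O_2$ therefore
contains at most two quark fields. As $(\frac32,0)$ requires three
left-handed fields, it contains exactly two and transforms as $(1,0)$.
In particular $t_2\geq2$. There are three alternatives to $O_c=O_L$:
\begin{itemize}
\item For $\tau\geq4$, the condition $N_2=6$ forces
$(t,\tau,\sigma)=(2,4,0)$, which violates (a).
\item For $\tau=3$, $O_c$ transforms as $(\frac12,\frac12)$, so $O_s$
must contain quarks. Their number is even, which gives $\sigma\geq2$ and
$N_2\geq7$.
\item For $O_c=O_R$, $O_s$ must transform as $(1,1)$. This takes four
quark fields and gives $N_2\geq8$.
\end{itemize}
None of them is compatible with $N_2=6$.

It remains to examine the endpoint regions. Those inside sector 1, which
prevent the factorization of the form factor~\cite{BF,endpoint}, do not
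affect the argument. We needed (\ref{eq:jet}) in this sector only to
count powers, and we keep its matrix element unfactorized.

Next, a momentum fraction in the hard coefficient $C$ may become small.
The corresponding field is then soft, and the configuration is described
by another operator in (\ref{eq:hard}). That term either appears in
Table~\ref{tab:classes}, possibly with the sectors exchanged, or is of
higher order. A cutoff in $C$ separates the two regions without changing
the matrix element (\ref{eq:DA}). It thus moves contributions only
between terms of the form (\ref{eq:main}). The functions $G_M$ may
depend on this cutoff, but the sum does not.

Finally, in Class IV a constituent of the meson in sector 2 may become
soft while $O_2$ is unchanged. The hard-collinear subgraph then converts
$O_2$ into one energetic quark ($\tau=1$) and an odd number of soft
quarks. By (\ref{eq:N}) and (\ref{eq:parity}) it has $N\geq5$. This
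value includes a factor $\eps$ for the energetic quark field. Turning
that quark into a meson by soft overlap costs $\eps^{5/2}$ instead, as
in any fermionic sector, and this adds 3 to $N$. The region therefore
has $N_2\geq8$ and contributes only at relative order $\eps^2$.

In every term one meson thus appears through (\ref{eq:DA}) alone. We
define $G_M$ as the $B\to M$ matrix element of everything that
multiplies it, summed over the two charge assignments. The terms with
the sectors exchanged follow from a rotation by $180^\circ$, which
leaves ${\cal H}$ and the $B$ meson invariant, so they involve the same
functions. Class III is shared equally between the two terms. This
completes the derivation of (\ref{eq:main}).

The known low-order results conform to this pattern. The chirally
enhanced correction to $\alpha_{1,2}$ contains the twist-3 amplitude of
the recoil meson only~\cite{BN}, and the one-gluon term of Class IV
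depends on the emitted meson through its leading-twist
amplitude~\cite{BBNS00}. The restriction to $(\frac32,0)$ is essential.
Scalar penguin operators do create the emitted meson at twist 3, through
the Class IV term $(3,3,0)$.

The same reasoning removes the most dangerous second-order terms, which
are chirally enhanced for both mesons. They contain two left-handed and
two right-handed collinear quark fields. If there is only one soft light
quark, it has to be left-handed. The right-handed fields must then form
a singlet, and the final state has $I\leq1$. Such terms can therefore
enter $\A_2$ only with at least three soft light quark fields.

\section{Branching ratios}

Formula (\ref{eq:main}) expresses three amplitudes in terms of two
functions. For equal mesons it gives
\begin{align}
X&\equiv\frac{f_\rho}{f_\pi}\A(B^-\to\pi^-\pi^0)
=f_\rho\int_0^1\!du\;\phi_\pi G_\pi,\no\\
Y&\equiv\frac{f_\pi}{f_\rho}\A(B^-\to\rho_L^-\rho_L^0)
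=f_\pi\int_0^1\!du\;\phi_\rho G_\rho.
\end{align}
Subtracting these from $\A_2(\pi,\rho)$, we obtain the sum rule
\begin{align}
\A(B^-\to\pi^-\rho^0)+\A(B^-\to\pi^0\rho^-)=X+Y+\Delta,
\label{eq:sumrule}
\end{align}
which is valid through next-to-leading power. With
$\delta\phi=\phi_\pi-\phi_\rho$, the remainder reads
\begin{align}
\Delta=-\int_0^1\!du\;\delta\phi(u)
\big[f_\rho G_\pi(u)-f_\pi G_\rho(u)\big].
\label{eq:Delta}
\end{align}
It is a product of two differences between the $\pi$ and the $\rho$, in
loose analogy with the Ademollo-Gatto and Luke theorems~\cite{AGL}. For
$\delta\phi=0$ it vanishes whatever the size of the radiative and
first-order power corrections.

No symmetry enforces $\delta\phi=0$, but the difference is found to be
small. Two-flavour lattice calculations give the Gegenbauer moments
$a_2^\pi=0.136\pm0.021$ and $a_2^\rho=0.132\pm0.027$ at
$2~\gev$~\cite{a2}. As in~\cite{BP} we truncate the expansion after the
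second moment. We allow $|\delta a|\leq0.1$ for
$\delta a=a_2^\pi-a_2^\rho$, which is about twice the lattice
uncertainty after evolution to $1~\gev$.

To estimate $\Delta$ we take $f_\pi=131~\mev$, $f_\rho=(216\pm5)~\mev$,
$f_B=200~\mev$, $F^{B\pi}(0)=0.26$, $F^{B\rho}(0)=0.30$ and
$|\alpha_+|\simeq1.2$ from~\cite{BP}. These values give
$x\equiv|X|/(|X|+|Y|)\simeq0.59$. We split
$\Delta/(X+Y)=\delta_V+\delta_\text{sp}+\delta_\text{pow}$ into vertex,
spectator scattering and power corrections.

The vertex corrections contribute a term $v\,a_2^{M'}$ to
$\alpha_+(MM')$. From Eqs.~(28) and (37) of~\cite{Bell} we obtain at
NNLO
\begin{align}
v=\frac{2a_s}{9}\Big\{&\Big(2C_2+\frac23C_1\Big)(v_0+a_sv_1)\no\\
&+a_s\Big[\Big(\frac43C_2+\frac49C_1\Big)v_2+6C_2v_0\Big]\Big\},
\end{align}
where $a_s=\alpha_s(m_b)/4\pi$, $v_0=-1.05$, $v_1=-85.4-62.6i$ and
$v_2=3.8-34.1i$. With $a_s\simeq0.017$, and with $C_1\simeq-0.29$ and
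$C_2\simeq1.01$ in the operator basis of that paper, we find
$|v|\simeq0.020$. Inserting (\ref{eq:LP}) into (\ref{eq:Delta}) yields
\begin{align}
|\delta_V|\simeq(2x-1)\Big|\frac{v\,\delta a}{\alpha_+}\Big|
\simeq0.003\,|\delta a|.
\end{align}

Leading-power spectator scattering has the form
$f_Mf_{M'}h[\phi_M,\phi_{M'}]$, with a bilinear functional $h$ that is
the same for all channels. Its contribution to $\Delta$ is
$-f_\pi f_\rho\,h[\delta\phi,\delta\phi]$, which is \emph{quadratic} in
$\delta\phi$ at every order in $\alpha_s$. At lowest order it adds
$h_0(1+a_2^\pi)^2$ to $\alpha_+(\pi\pi)$, where~\cite{BN}
\begin{align}
h_0=\Big(C_2+\frac{C_1}{3}\Big)
\frac{\pi\alpha_sC_F\,f_Bf_\pi}{m_B\lambda_BF^{B\pi}(0)}.
\end{align}
For $\alpha_s=0.35$ at the hard-collinear scale this gives
\begin{align}
\delta_\text{sp}\simeq-\frac{x\,h_0}{\alpha_+}(\delta a)^2
\simeq-0.06\;\frac{200~\mev}{\lambda_B}\,(\delta a)^2.
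\end{align}
The dominant source of uncertainty in (\ref{eq:BP}) thus affects the sum
rule by less than one per mille.

The first-order power corrections to $G_M$ are not known, but we only
need their order of magnitude. Following the model of~\cite{QCDF,BN}, we
write their contribution to $\alpha_+(MM')$ as $p_M(1+a_2^{M'})$. We
allow $|p_M|\leq0.1$ with independent phases for the two mesons, to be
compared with the power uncertainty of $0.055$ assigned to $\alpha_2$
in~\cite{BP}. Then
\begin{align}
|\delta_\text{pow}|\simeq
\Big|\frac{x\,p_\pi-(1-x)\,p_\rho}{\alpha_+}\,\delta a\Big|
\lesssim0.08\,|\delta a|.
\end{align}

To pass to branching ratios we use
$\Br=\tau_B\beta\,|\A|^2/(16\pi m_B)$. Neglecting the pion mass, the
phase space factors are $\beta_{\pi\pi}=1$, $\beta_{\pi\rho}=1-r$ and
$\beta_{\rho\rho}=\sqrt{1-4r}$, with $r=m_\rho^2/m_B^2=0.0216$. We write
$\Br_2$ for the same expression evaluated with $\A_2(\pi,\rho)$ and the
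$B^-$ lifetime. All rates are CP-averaged.

The quantity $\Br_2$ is observable. In the conventions of~\cite{BN} the
isospin pentagon relation~\cite{pentagon} reads
\begin{align}
\sqrt2\,\A_2(\pi,\rho)={}&\A(\bar B^0\to\pi^+\rho^-)
+\A(\bar B^0\to\pi^-\rho^+)\no\\
&-2\A(\bar B^0\to\pi^0\rho^0),
\end{align}
and the CP-averaged square of the right-hand side is determined by the
untagged $\pi^+\pi^-\pi^0$ Dalitz plot. In addition, the triangle
inequality for the vectors $(\A,\bar\A)$ of CP-conjugate amplitudes
gives
\begin{align}
\sqrt{\Br_2}\leq\sqrt{\Br(\pi^-\rho^0)}+\sqrt{\Br(\pi^0\rho^-)}.
\label{eq:triangle}
\end{align}

\section{Precision observables}

The sum rule is tested by the ratio
\begin{align}
S\equiv\frac{\sqrt{\Br_2/\beta_{\pi\rho}}}
{\frac{f_\rho}{f_\pi}\sqrt{\Br(\pi^-\pi^0)}
+\frac{f_\pi}{f_\rho}\sqrt{\Br(\rho_L^-\rho_L^0)/\beta_{\rho\rho}}},
\label{eq:S}
\end{align}
which equals $|X+Y+\Delta|/(|X|+|Y|)$. The relative phase $\theta$ of
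$X$ and $Y$ enters only at second order,
\begin{align}
\frac{|X+Y|}{|X|+|Y|}=\sqrt{1-4x(1-x)\sin^2\frac\theta2}.
\end{align}
The central values $\alpha_+(\pi\pi)=1.208-0.074i$ and
$\alpha_+(\rho_L\rho_L)=1.194-0.072i$ from~\cite{BP} correspond to
$|\theta|\simeq0.001$. Our range for $p_M$ gives $|\theta|\lesssim0.2$,
which lowers $S$ by at most $0.005$.

Among the ${\cal O}(\eps^2)$ terms, the $\rho$ mass corrections to the
naively factorizable amplitudes can be given explicitly. These
amplitudes are proportional to $f_{M'}H_M(m_{M'}^2)$, where $H_M$ is the
longitudinal helicity form factor, normalized to
$H_M(0)=(m_B^2-m_M^2)F^{BM}(0)$. The dependence on the recoil meson is
compatible with (\ref{eq:main}), so only the slopes
$\kappa_M=m_B^2H_M'(0)/H_M(0)$ matter. They shift $S$ by
\begin{align}
\delta_m=r\big[x\,\kappa_\pi-(1-x)\,\kappa_\rho\big].
\end{align}
For the pion $H_\pi=(m_B^2-q^2)F_+^{B\pi}(q^2)$. A single pole of
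$F_+^{B\pi}$ at $m_B^2$ corresponds to $\kappa_\pi=0$ and a double pole
to $\kappa_\pi=1$. We vary both slopes independently in this range.

\begin{table}[t]
\begin{tabular}{|l|r|}\hline
Source&Shift of $S$ in $\%$\\ \hline
vertex corrections&$\pm0.03$\\
spectator scattering, $\lambda_B\geq200~\mev$&$-0.03\pm0.03$\\
first-order power corrections&$\pm0.8$\\
relative phase $\theta$&$-0.25\pm0.25$\\
$f_\rho/f_\pi$&$\pm0.4$\\ \hline
$\rho$ mass&$+0.2\pm0.8$\\
other ${\cal O}(\eps^2)$ terms&$\pm1.0$\\
isospin breaking, QED, $Q_{7,8}$&$\pm1.5$\\ \hline
\end{tabular}
\caption{\label{tab:errors}
Corrections to $S=1$. The entries in the lower part have no counterpart
in the uncertainties of (\ref{eq:BP}).}
\end{table}

The corrections are collected in Table~\ref{tab:errors}. The last two
entries are not calculated. They reflect $(0.5~\gev/m_b)^2$ and the
typical size of isospin violation~\cite{GZ}. Adding all uncertainties in
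quadrature, we arrive at
\begin{align}
S=1.00\pm0.02.
\label{eq:Sth}
\end{align}
The uncertainty of $S^2$ is $4\%$, compared with ${}^{+17}_{-11}\%$ for
${\cal R}_\pi$. If we count only the types of uncertainty that are
included in (\ref{eq:BP}), it is $2\%$. A larger difference between the
distribution amplitudes has been advocated in~\cite{PS}. For
$|\delta a|=0.3$ the uncertainty in (\ref{eq:Sth}) would grow to $0.03$.

Replacing $\sqrt{\Br_2}$ in (\ref{eq:S}) by the right-hand side of
(\ref{eq:triangle}) defines a ratio $\bar S\geq S$, which involves only
the four $B^-$ branching ratios. As a check, we evaluate it in
Table~\ref{tab:check} from the branching ratios published in~\cite{BP}.
The bound $\bar S\gtrsim1$ holds in all five scenarios. It is saturated
to $1\%$ in four of them, although ${\cal R}_\pi$ varies by $40\%$.
Scenario~C has large annihilation amplitudes, which misalign the two
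$\pi\rho$ amplitudes without changing their sum.

\begin{table}[t]
\begin{tabular}{|c|c|cccc|}\hline
&Default&A&B&C&D\\ \hline
${\cal R}_\pi/\gev^2$&0.70&0.68&0.95&0.70&0.82\\
${\cal R}_\rho/\gev^2$&1.91&1.83&2.38&1.91&2.09\\ \hline
$\bar S$&1.009&1.008&1.005&1.045&1.007\\ \hline
\end{tabular}
\caption{\label{tab:check}
The ratio $\bar S$ in the scenarios of~\cite{BP}: $\gamma=110^\circ$
(A), $\lambda_B=200~\mev$ with smaller form factors (B), enhanced
annihilation (C) and a mixture of A and B (D).}
\end{table}

We now turn to the data. In units of $10^{-6}$ we use
$\Br(\pi^-\pi^0)=5.31\pm0.26$, $\Br(\rho_L^-\rho_L^0)=22.8\pm1.8$ and
$\Br(\pi^0\rho^-)=10.6^{+1.2}_{-1.3}$~\cite{PDG}, as well as
$\Br(\pi^-\rho^0)=8.76\pm0.46$~\cite{HFLAV}, and we neglect
correlations. The first two values and (\ref{eq:Sth}) predict
\begin{align}
10^6\,\Br_2=45\pm2\,|_\text{exp}\pm2\,|_\text{th},
\label{eq:Br2}
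\end{align}
which can be checked with a precise $\pi^+\pi^-\pi^0$ Dalitz plot. The
charged modes alone give
\begin{align}
S\leq\bar S\,|_\text{exp}=0.93\pm0.04.
\end{align}
This lies $1.7\sigma$ below (\ref{eq:Sth}). Equivalently, the sum rule
requires $10^6\,\Br(\pi^0\rho^-)\geq13.9\pm1.6$.

The decay constants can be eliminated as well. Using
$|X|+|Y|\geq2\sqrt{|XY|}$ and
$\beta_{\pi\rho}^2=\beta_{\rho\rho}+{\cal O}(r^2)$, we find
\begin{align}
&\Big[\sqrt{\Br(\pi^-\rho^0)}+\sqrt{\Br(\pi^0\rho^-)}\,\Big]^2\no\\
&\qquad\geq4S^2\sqrt{\Br(\pi^-\pi^0)\,\Br(\rho_L^-\rho_L^0)}.
\end{align}
For $S=1$ the two sides are measured to be $38.6\pm2.6$ and
$44.0\pm2.1$ in units of $10^{-6}$.

The deficit is not significant at present. If it persisted, it could not
be attributed to $|V_{ub}|$, $\gamma$, the form factors, $\lambda_B$,
QCD penguins or weak annihilation. It would point to large second-order
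power corrections, to very different $\pi$ and $\rho$ distribution
amplitudes, or to a $\Delta I=3/2$ interaction of another chirality.
Before drawing such conclusions one would have to make sure that all
measurements use the same $\rho$ line shape. As in~\cite{BP} we treated
the $\rho$ as a narrow resonance, and (\ref{eq:Sth}) includes no
uncertainty for this approximation.

\section{Conclusions}

We extended the factorization of the emitted meson in
$B^-\to\pi^-\pi^0/\rho_L^-\rho_L^0$, and in the isospin-2 amplitude of
$B\to\pi\rho$, to next-to-leading power. The result holds to all orders
in $\alpha_s$ within the standard mode structure of SCET. It does not
determine the power corrections to the individual rates, but it shows
that they cancel in the sum rule (\ref{eq:sumrule}) up to the difference
of two leading-twist distribution amplitudes. The estimated theoretical
uncertainty of this test is three to four times smaller than that of the
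NNLO semileptonic ratios, and it needs no semileptonic data. Its reach
is now set by experiment, above all by the $B^-\to\pi^0\rho^-$ rate and
the $\pi^+\pi^-\pi^0$ Dalitz plot.

\end{document}
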